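\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title{A short proof that the cut distance on $\sigma$-finite spaces is attained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\step[2]{\par\smallskip\noindent\emph{Step #1: #2.}\ }
\newcommand\Rp{\mathbb R_+}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\dd{\,\mathrm d}
\newcommand\cn[1]{\|#1\|_{\square}}
\newcommand\nl[1]{\|#1\|_{L^1}}
\newcommand\dcut{\delta_{\square}}
\newcommand\tW{\widetilde W}
\newcommand\tV{\widetilde V}
\newcommand\tS{\widetilde S}

\begin{document}

\begin{abstract}
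Janson (2016) proved that the cut distance between two graphons on
$\sigma$-finite Borel spaces is attained by a coupling of suitable trivial
extensions, and used this to describe when two graphons are equivalent.

We give a shorter and more elementary proof. A coupling is written as a single
real function, which is rearranged in decreasing order. Helly's selection
theorem and dominated convergence then produce the optimal coupling.
The same argument covers the invariant $L^p$ metrics.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Graphons first appeared as limits of dense graphs, and in that role they are
defined on probability spaces; see Lov\'asz \cite{Lovasz}. In order to treat
sparse graphs, Veitch and Roy \cite{VR} and Borgs, Chayes, Cohn and Holden
\cite{BCCH} allowed spaces of infinite measure, and the latter authors carried
the cut metric over to this setting. The cut distance is an infimum over
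couplings, and one would like to know that it is a minimum.

For graphons on $[0,1]$ this was shown by Bollob\'as and Riordan
\cite[Lemma~2.6]{BR}; see also \cite[Theorem~6.16]{J13} and
\cite[Theorem~8.13]{Lovasz}. There are analogous results for
probability-graphons \cite{ADW} and for Gromov--Wasserstein distances
\cite{CM}. The usual method is to take a weak limit of coupling measures.

The $\sigma$-finite case is due to Janson \cite[Theorem~5.1]{J16}, and it is
the basis of his results on equivalence. Here a part of one space may be
matched with points that drift off to infinity in the other, so the spaces
have to be enlarged before an optimal coupling exists. Janson reduces to
Lebesgue measure on the half-line and takes a vague limit of coupling measures
on $[0,\infty]^2\setminus\{(\infty,\infty)\}$. To control the cut norm in the
limit, he proves that vague convergence passes to product measures and that the
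cut norm can be computed with continuous test functions
\cite[Lemmas 4.1 and~4.2]{J16}. A further construction is needed because the
marginals of the limit may fail to be $\sigma$-finite. Variants for distance
zero are given in \cite[Proposition~51]{BCCH} and \cite[Theorem~8.2]{BCCL};
we know of no other proof of the full theorem.

The present paper also starts from a minimising sequence, but takes a limit of
maps instead of measures. We code both spaces by decimals with digits $0$
and~$1$. A coupling $(f_1,f_2)$ can then be read off from the one function
$f_1+2f_2$, and we sort the underlying space so that this function decreases.
Sorting does not change the cut norm, and it has two effects. Monotonicity
gives a pointwise convergent subsequence. Moreover, any fixed bounded part of
either space is confined to a fixed bounded interval, so dominated convergence
applies. The pulled-back graphons therefore converge in $L^1$, and the
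convergence of their cut norms is automatic. We need neither the vague
topology nor the two lemmas mentioned above, and atoms and infinite measures
require no separate treatment.

The ingredients are classical. Interleaving digits goes back to Cantor, and
for decreasing rearrangements see \cite[Chapter~X]{HLP}. Monotone
representatives turn convergence of distributions into pointwise convergence in
the usual proof of Skorokhod's theorem on the line
\cite[Theorem~25.6]{Billingsley}. Lov\'asz and Szegedy \cite{LSz} arrange
nested partitions as intervals in their proof of compactness, which is a
closely related kind of sorting. From \cite{J16} we keep the extra point for
unmatched mass and the approximation of graphons by continuous functions.

Sections \ref{Sdef} and \ref{Sline} give the definitions and three elementary
lemmas. Janson's theorem is stated and proved in Section~\ref{Sopt}
(Theorem~\ref{Tmain}). Section~\ref{Seq} derives his characterisations of
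equivalent graphons.

\begin{remark}
The only result on graphons that we quote is the one from \cite{BCCH} that
makes the distances well defined; see Section~\ref{SSmetric}. It is used in
the same way in \cite{J16}. The later sections of \cite{J16}, on completeness
and compactness, are not treated here.
\end{remark}

\section{Definitions and notation}\label{Sdef}

Our terminology is that of \cite{J16}. All measure spaces are $\sigma$-finite.
We write $\lambda$ for Lebesgue measure and $\Rp$ for $[0,\infty)$ with its
Borel sets and the measure $\lambda$. A measure space is \emph{Borel} if, as a
measurable space, it is isomorphic to a Borel subset of a Polish space, or
equivalently to a Borel subset of $[0,1]$. If $f$ is a measurable map on
$(\Omega,\nu)$, its \emph{distribution on} a set $X$ is the measure
$A\mapsto\nu(f^{-1}(A))$ on the measurable subsets of $X$.

\subsection{Graphons and the cut norm}
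A \emph{graphon} on $(S,\mu)$ is a symmetric integrable function
$W:S^2\to\mathbb R$; it may be unbounded and take both signs.
The \emph{cut norm} of $F\in L^1(S^2)$ is
\begin{equation}\label{cut}
  \cn F:=\sup_{T,U\subseteq S}\Bigl|\int_{T\times U}F\dd\mu^2\Bigr|\le\nl F,
\end{equation}
where $T$ and $U$ are measurable. It vanishes only when $F=0$ a.e., since a
finite signed measure on $S^2$ is determined by its values on rectangles.

A \emph{trivial extension} of $F$ is obtained by adding a disjoint measure
space to $S$ and extending $F$ by zero. The \emph{pull-back} of $F$ by a map
$\gf:\Omega\to S$ is $F^\gf(x,y):=F(\gf(x),\gf(y))$.

Trivial extensions, and pull-backs by measure-preserving maps, preserve the
$L^p$ norms and the cut norm. Only the last case needs a comment. For fixed
$U\subseteq\Omega$, the integral of $F^\gf$ over $T\times U$ is largest when
$T$ is the set where $\int_U F(\gf(\cdot),\gf(y))\dd\nu(y)>0$, and this set is
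a preimage under $\gf$. Keeping this $T$, we may replace $U$ by a preimage in
the same way. Applying this to $\pm F$, we see that preimages suffice in the
definition of $\cn{F^\gf}$, and so $\cn{F^\gf}=\cn F$.

\subsection{Couplings and the cut metric}\label{SSmetric}
A \emph{coupling} of $S_1$ and $S_2$ consists of two measure-preserving maps
$\gf_i:\Omega\to S_i$ with the same domain. It is \emph{special} if
$\Omega=S_1\times S_2$ and the $\gf_i$ are the projections $\pi_i$.

Given graphons $W_i$ on $(S_i,\mu_i)$, $i=1,2$, choose trivial extensions
$\tW_i$ to spaces $\tS_i$ of equal total measure. The \emph{cut distance} is
\begin{equation}\label{dcut}
  \dcut(W_1,W_2):=\inf\cn{\tW_1^{\gf_1}-\tW_2^{\gf_2}},
\end{equation}
where the infimum runs over the couplings of $\tS_1$ and $\tS_2$. With the
$L^1$ norm in place of the cut norm we get $\delta_1$. With the $L^p$ norm,
$1<p<\infty$, we get $\delta_p$, which is considered only for non-negative
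graphons in $L^p$. By \cite{BCCH}, these three quantities do not depend on the
chosen extensions, and they are pseudometrics. In particular, we may let the
extensions vary too in \eqref{dcut}.

\subsection{Partial couplings}
It is convenient to replace everything added in a trivial extension by one
point. Let $S_i^*:=S_i\sqcup\{*\}$, and put $W_i(x,y):=0$ if $x=*$ or $y=*$.
A \emph{partial coupling} is a pair $f=(f_1,f_2)$ of measurable maps
$f_i:(\Omega,\nu)\to S_i^*$ such that $f_i$ has distribution $\mu_i$ on $S_i$.
Its \emph{cost} is
\[
  c(f):=\cn{W_1^{f_1}-W_2^{f_2}}.
\]

\begin{lemma}\label{Lpartial}
\leavevmode
\begin{enumerate}
\item Each partial coupling $f$ gives a coupling $(\gf_1,\gf_2)$ of trivial
extensions, on the same space, with $\tW_i^{\gf_i}=W_i^{f_i}$, and conversely.
Hence $\dcut(W_1,W_2)=\inf_f c(f)$.
\item The cost $c(f)$ depends only on the distribution of $f$ on
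$X:=(S_1^*\times S_2^*)\setminus\{(*,*)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Given $f$, let $E_i:=f_i^{-1}(*)$, with the measure $\nu$, and let
$\tS_i:=S_i\sqcup E_i$. Take $\gf_i$ to be the identity on $E_i$ and $f_i$
elsewhere. For the converse, collapse $\tS_i\setminus S_i$ to $*$.

(ii): The distribution $\rho$ of $f$ on $X$ is $\sigma$-finite because $\mu_1$
and $\mu_2$ are. Let $F:=W_1^{\pi_1}-W_2^{\pi_2}$ on $(X,\rho)$. Pulling $F$
back to $f^{-1}(X)$ and extending trivially to $\Omega$ gives
$W_1^{f_1}-W_2^{f_2}$. Thus $c(f)=\cn F$.
\end{proof}

\section{Preliminaries on the real line}\label{Sline}

Let $K$ be the compact set of numbers $\sum_{j\ge1}\xi_j10^{-j}$ with all
$\xi_j\in\{0,1\}$. If $x,y\in K$, then $x+2y$ has decimal digits in
$\{0,1,2,3\}$, and these digits determine those of $x$ and $y$. By compactness,
\begin{equation}\label{homeo}
  (x,y)\mapsto x+2y\quad\text{is a homeomorphism of $K^2$ onto }L:=K+2K.
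\end{equation}
Note that $L$ is a compact subset of $[0,1]$ containing $0$.

\begin{lemma}\label{Lcode}
Every $\sigma$-finite Borel space is isomorphic to a space $(S,\mu)$ where $S$
is a Borel subset of $K\setminus\{0\}$ and $\mu(S\cap(\eps,1])<\infty$ for all
$\eps>0$.
\end{lemma}

\begin{proof}
Reading binary expansions as decimal ones identifies $[0,1]$, and hence any
Borel space, with a Borel subset of $K$. Split the given space into measurable
pieces of finite measure, indexed by $k\ge1$, and move the $k$th piece by the
map $x\mapsto10^{-k}(1+x)$. The images are disjoint subsets of
$K\setminus\{0\}$, and only finitely many of them meet $(\eps,1]$.
\end{proof}

The next lemma is the usual decreasing rearrangement.

\begin{lemma}\label{Lsort}
Let $h:(\Omega,\nu)\to L$ be measurable, and suppose that
$m(s):=\nu\{h>s\}$ is finite for $s>0$. There is a non-increasing function
$h^*:\Rp\to L$ such that
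\begin{equation}\label{level}
  \{t:h^*(t)>s\}=[0,m(s)),\qquad s\ge0.
\end{equation}
In particular, $h$ and $h^*$ have the same distribution on $(0,1]$.
\end{lemma}

\begin{proof}
The function $m$ is non-increasing and right-continuous, and $m(1)=0$. So we
may define $h^*(t):=\min\{s\ge0:m(s)\le t\}$, and \eqref{level} follows.
A point $s>0$ outside $L$ has a neighbourhood on which $m$ is constant, so it
cannot be this minimum. Hence $h^*(t)\in L$.
\end{proof}

We also use two textbook facts. The first is Helly's selection theorem: a
uniformly bounded sequence of non-increasing functions on $\Rp$ has a
subsequence that converges at every point \cite[Chapter~VIII]{Natanson}. The
second concerns a Borel measure $\mu$ on $(0,1]^d$ that is finite on compact
sets. Such a measure is determined by the integrals of the functions in
$C_c((0,1]^d)$, and these functions are dense in $L^p(\mu)$ for
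$1\le p<\infty$ \cite[Chapter~7]{Cohn}. Here $C_c$ denotes the continuous
functions with compact support. We extend them by zero to continuous functions
on $[0,1]^d$.

\section{Optimal couplings}\label{Sopt}

\begin{theorem}[Janson {\cite[Theorem 5.1]{J16}}]\label{Tmain}
Any two graphons $W_1,W_2$ on $\sigma$-finite Borel spaces $S_1,S_2$ have
trivial extensions $\tW_1,\tW_2$ whose spaces admit a coupling $(\gf_1,\gf_2)$
with
\begin{equation}\label{main}
  \dcut(W_1,W_2)=\dcut(\tW_1,\tW_2)=\cn{\tW_1^{\gf_1}-\tW_2^{\gf_2}}.
\end{equation}
One can choose the coupling to be defined on $\Rp$, or alternatively to be
special.
\end{theorem}

\begin{proof}
Take $S_1$ and $S_2$ as in Lemma~\ref{Lcode}, and let $0$ play the part
of~$*$. Extend $\mu_i$ by zero to $(0,1]$ and $W_i$ by zero to $[0,1]^2$. Then
\[
  M(\eps):=\mu_1((\eps,1])+\mu_2((\eps,1])<\infty,\qquad\eps>0.
\]
A partial coupling is now a pair of $K$-valued functions whose distributions
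on $(0,1]$ are $\mu_1$ and $\mu_2$. (Such a function lies in $S_i\cup\{0\}$
a.e., and we may reset it to $0$ on the exceptional set.) By
Lemma~\ref{Lpartial}(i), there are partial couplings $f_n=(f_{n1},f_{n2})$, on
spaces $(\Omega_n,\nu_n)$, with $c(f_n)\to\dcut(W_1,W_2)$.

\step{1}{Sorting}
Put $h_n:=f_{n1}+2f_{n2}$. If $h_n>3\eps$, then $f_{n1}>\eps$ or
$f_{n2}>\eps$, so $\nu_n\{h_n>3\eps\}\le M(\eps)$. Let $h_n^*$ be given by
Lemma~\ref{Lsort}, and use \eqref{homeo} to write
\[
  h_n^*=g_{n1}+2g_{n2},\qquad g_n=(g_{n1},g_{n2}):\Rp\to K^2.
\]
Since $h_n^*$ and $h_n$ have the same distribution on $(0,1]$, the pairs $g_n$
and $f_n$ have the same distribution on $K^2\setminus\{(0,0)\}$. Thus $g_n$ is
a partial coupling, and $c(g_n)=c(f_n)$ by Lemma~\ref{Lpartial}(ii).
Furthermore, \eqref{level} gives the bound, uniform in $n$,
\begin{equation}\label{tail}
  g_{ni}(t)\le h_n^*(t)\le3\eps\qquad\text{for }t\ge M(\eps).
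\end{equation}

\step{2}{Selection}
By Helly's theorem we may pass to a subsequence along which $h_n^*$ converges
pointwise. The limit takes values in the closed set $L$. By \eqref{homeo},
$g_n$ therefore converges pointwise to some $g=(g_1,g_2):\Rp\to K^2$.

Let $u\in C_c((0,1])$, and choose $\eps>0$ with $u=0$ on $[0,3\eps]$. By
\eqref{tail}, the uniformly bounded functions $u(g_{ni})$ all vanish outside
$[0,M(\eps)]$. Dominated convergence gives
\[
  \int u(g_i)\dd\lambda=\lim_{n\to\infty}\int u(g_{ni})\dd\lambda
  =\int u\dd\mu_i .
\]
Hence $g_i$ has distribution $\mu_i$ on $(0,1]$, and $g$ is a partial coupling.

\step{3}{Convergence of the cost}
Let $V\in C_c((0,1]^2)$. Then $V^{g_{ni}}\to V^{g_i}$ pointwise and boundedly.
By \eqref{tail} again, all these functions vanish outside one bounded square,
so the convergence holds in $L^1(\Rp^2)$. Both $g_{ni}$ and $g_i$ have
distribution $\mu_i$ on $(0,1]$, and therefore
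\[
  \nl{W_i^{g_{ni}}-W_i^{g_i}}
  \le 2\|W_i-V\|_{L^1(\mu_i^2)}+\nl{V^{g_{ni}}-V^{g_i}}.
\]
The last term tends to $0$, and the choice of $V$ makes the preceding one as
small as we like. Consequently,
\begin{equation}\label{strong}
  W_i^{g_{ni}}\to W_i^{g_i}\quad\text{in }L^1(\Rp^2),\qquad i=1,2.
\end{equation}
By \eqref{cut}, this implies $c(g)=\lim_n c(g_n)=\dcut(W_1,W_2)$.

Lemma~\ref{Lpartial}(i) turns $g$ into a coupling $(\gf_1,\gf_2)$ on $\Rp$
that satisfies \eqref{main}; the first equality there holds for all trivial
extensions. For a special coupling, give $\tS_1\times\tS_2$ the distribution
of $(\gf_1,\gf_2)$. The function in \eqref{main} is the pull-back of
$\tW_1^{\pi_1}-\tW_2^{\pi_2}$ by this map, so the two have the same cut norm.
\end{proof}

\begin{remark}\label{Rp}
The same proof shows that $\delta_1$ and $\delta_p$ are attained, as in
\cite[Remark~5.2]{J16}. Define the cost by the $L^1$ or $L^p$ norm. In the
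second case, approximate $W_i$ by $V$ in $L^p$, which yields \eqref{strong}
in $L^p$.
\end{remark}

\begin{remark}
It can happen that $g_1(t)=0<g_2(t)$ although every $g_{n1}(t)$ is positive.
This is how the extensions arise, and in general they cannot be avoided
\cite[Example~5.11]{J16}. They are not needed when
$\mu_1(S_1)=\mu_2(S_2)=a<\infty$. In that case we can take the $f_n$ to be
couplings of $S_1$ and $S_2$ themselves, so that $h_n^*$, and hence $g_i$,
vanishes on $[a,\infty)$. Since $\lambda\{g_i\in S_i\}=a$, the restriction of
$g$ to $[0,a)$ is, up to a null set, a coupling of $S_1$ and $S_2$. This
recovers the theorem for probability spaces \cite{BR,J13}.
\end{remark}

\section{Equivalence}\label{Seq}

Graphons at cut distance $0$ are called \emph{equivalent}. For completeness, we
deduce the two descriptions of this relation given in \cite{J16}; the
deductions follow that paper.

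\begin{theorem}[{\cite[Theorem 5.3]{J16}}]\label{Tzero}
If $W_1$ and $W_2$ are equivalent graphons on $\sigma$-finite Borel spaces,
then $\tW_1^{\gf_1}=\tW_2^{\gf_2}$ a.e.\ for some trivial extensions $\tW_i$
and some coupling $(\gf_1,\gf_2)$, which can be taken to be special.
\end{theorem}

\begin{proof}
The function in \eqref{main} has cut norm $0$, so it vanishes a.e.
\end{proof}

The following standard lemma, cf.\ \cite{BCCH,J13}, removes the Borel
assumption.

\begin{lemma}\label{Lborel}
Every graphon $W$ is the pull-back, by a measure-preserving map, of a graphon
on a $\sigma$-finite Borel space.
\end{lemma}

\begin{proof}
Let $W$ be defined on $(S,\mu)$. There are measurable sets
$A_1,A_2,\ldots\subseteq S$ such that $W$ is
$\mathcal A\times\mathcal A$-measurable, where $\mathcal A$ is the
$\sigma$-algebra they generate. We may include among them a countable cover of
$S$ by sets of finite measure. The map
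$\kappa:=\sum_j10^{-j}\mathbf 1_{A_j}:S\to K$ generates $\mathcal A$, so
$W=V^\kappa$ for a Borel function $V$ on $K^2$, which we may symmetrise. Give
$K$ the distribution of $\kappa$. This measure is $\sigma$-finite, since the
sets of the cover are preimages under $\kappa$.
\end{proof}

Two graphons are \emph{elementarily equivalent} if one of them is a trivial
extension of the other, or is a.e.\ equal to a pull-back of the other by a
measure-preserving map.

\begin{theorem}[{\cite[Theorems 5.6 and 5.7]{J16}}]\label{Teq}
For graphons $W_1$ and $W_2$ on arbitrary $\sigma$-finite spaces, each of the
following implies the others.
\begin{enumerate}
\item $\dcut(W_1,W_2)=0$.
\item $\delta_1(W_1,W_2)=0$.
\item $W_1$ and $W_2$ are joined by a finite chain of elementary equivalences.
\end{enumerate}
For non-negative graphons in $L^p$, $1<p<\infty$, the condition
$\delta_p(W_1,W_2)=0$ may be added to the list.
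\end{theorem}

\begin{proof}
Elementarily equivalent graphons have $\delta_1$-distance $0$, so
(iii)$\implies$(ii) by the triangle inequality. Also (ii)$\implies$(i) by
\eqref{cut}.

(i)$\implies$(iii): By Lemma~\ref{Lborel}, $W_i$ is a pull-back of a graphon
$V_i$ on a Borel space. Then $\dcut(V_1,V_2)=0$, and Theorem~\ref{Tzero}
supplies the chain
\[
  W_1,\ V_1,\ \tV_1,\ \tV_1^{\gf_1},\ \tV_2^{\gf_2},\ \tV_2,\ V_2,\ W_2.
\]

Finally, elementary equivalence preserves a.e.\ non-negativity and the $L^p$
norm. Hence the same two arguments, with Remark~\ref{Rp}, show that (iii) holds
if and only if $\delta_p(W_1,W_2)=0$.
\end{proof}

\end{document}
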